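\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\BG}{\mathrm{BG}}
\newcommand{\fdd}{\stackrel{\mathrm{f.d.d.}}{\to}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A Short Proof of the Non-Gaussian Limit Theorem\\
for L\'evy-Driven Langevin Equations with Non-Linear Friction}
\author{Claude}
\date{Autonomous unpublished manuscript}
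\maketitle

\begin{abstract}
A particle is slowed down by the friction $|v|^\beta\sgn v$ and excited by a weak symmetric
L\'evy noise with Blumenthal--Getoor index $\alpha$. Kulik and Pavlyukevich proved that, for
$\alpha+2\beta<4$, its position converges on the macroscopic time scale to the sum of the
responses to the individual jumps of the noise. We give a short proof of this theorem in its
full generality. For $\beta>0$, the Poincar\'e inequality for Poisson random measures reduces
the problem to an elementary estimate for a scalar ordinary differential equation. For
$\beta\leq 0$, one application of the It\^o formula is enough. No Lyapunov functions,
recurrence bounds or ergodic properties are used. The proof also replaces the condition
$\alpha+2\beta<4$ by a weaker moment condition on the small jumps.
\end{abstract}

\noindent\textbf{Keywords:} Langevin equation; non-linear friction; L\'evy process;
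Poisson random measure; Poincar\'e inequality.

\noindent\textbf{AMS MSC 2020:} Primary 60F05; Secondary 60G51, 60H07, 60H10.

\section{Introduction and motivation}

Consider a particle on the line whose velocity obeys $\dot v=-b(v)$, where
\[
b(v)=|v|^\beta\sgn v,\qquad b(0)=0,\qquad \beta<2.
\]
If the particle is at rest and receives an impulse $z$, its total displacement is
\[
F(z)=\frac{|z|^{2-\beta}}{2-\beta}\sgn z .
\]
Now let the impulses be the jumps of a symmetric L\'evy process $Z^\e$ which runs at a slow
rate $\e$. When time is measured on the scale of the noise, the position and the velocity satisfy
\begin{equation}\label{sys}
X^\e_t=x_0+\frac1\e\int_0^tV^\e_s\,\di s,\qquad
V^\e_t=v_0-\frac1\e\int_0^t b(V^\e_s)\,\di s+Z^\e_t .
\end{equation}
For a fixed compound Poisson noise and small $\e$, the particle almost stops between two
impulses, and so each jump $z$ moves it by about $F(z)$. With infinitely many jumps the
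responses overlap, and since $b$ is non-linear it is no longer clear that they add up.

The linear case $\beta=1$ was treated by \cite{HP14}. For symmetric $\alpha$-stable noise with
$\alpha+2\beta>4$, \cite{EG15} found a Brownian limit for the rescaled position.
\cite{KP19} proved that the responses do add up when $\alpha+2\beta<4$, for general symmetric
noises with uniform Blumenthal--Getoor index $\alpha$. They add the correction term
$F(V^\e_t)$ to $X^\e_t$ and apply the It\^o formula. This works directly if $\alpha+\beta<2$ or
$\beta\leq0$. For the other parameters $F$ is too rough at the origin. It is then mollified,
the equation is rescaled, and the remainder is controlled by Lyapunov functions, coupling,
moments of return times and tail bounds for occupation times. Recently, \cite{ZLW26} studied
long-time integrals of odd powers of the velocity for $\alpha$-stable noise, $1<\alpha<2$. Their
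results include the stable limit for $2-\alpha<\beta<2-\alpha/2$, and a Brownian limit with
logarithmic normalization for $\alpha+2\beta=4$. They also use a mollified correction term. Their
estimate of the remainder is shorter, and it relies on self-similarity and on the moments and
mixing properties of the stationary velocity.

In this paper we prove the theorem of Kulik and Pavlyukevich without using a correction term
in the difficult range. Let $\beta>0$ and $x_0=v_0=0$, and look at the error
\[
X^\e_t-\sum_{s\leq t}F(\Delta Z^\e_s)
\]
as a function of the jumps of the noise. By symmetry, it has mean zero. By the Poincar\'e
inequality, its variance is bounded in terms of the change caused by \emph{one additional jump}.
Since the noise is additive, the effect of this jump on the velocity solves an ordinary
differential equation, and monotonicity of $b$ gives all the estimates we need. When $\beta\le0$,
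the function $b$ is not strictly increasing. These are exactly the exponents for which $F'$ is
locally Lipschitz and vanishes at $0$, and then the It\^o formula gives the result in a few lines.

Several ingredients are borrowed. The It\^o argument for $\beta\leq0$ and the removal of large
jumps follow \cite{KP19}. The comparison of two solutions with the same noise appears in their
Sections 5.3 and 5.4, together with inequalities of the type \eqref{mono} below. The pathwise
bound in Proposition \ref{p:V}(i) comes from a standard last exit argument, and a bound of this
kind is also used by \cite{ZLW26}. The Poincar\'e inequality is due to \cite{Chen85} and
\cite{Wu00}. It is the Poisson analogue of the inequality of \cite{ES81}, a classical tool for
comparing a statistic with a linear one. Our contribution is to apply it to the error above,
which makes the analysis of the long-time behaviour of the velocity unnecessary.

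Section \ref{s2} states the theorem and two preparatory propositions. These are proved in
Section \ref{s3}, which also contains the reductions common to all $\beta$. The theorem is proved
in Section \ref{s4} for $\beta\leq0$ and in Section \ref{s5} for $\beta>0$. A routine measurability
check is left to the Appendix.

\section{Main results}\label{s2}

\subsection{Notation and preliminaries}

We fix $\beta<2$ and $x_0,v_0\in\bR$, and put
\[
q=\min\{1,2-\beta\}\in(0,1],
\]
so that $|F(z)|\leq C|z|^q$ on bounded sets. We write $a_+=\max\{a,0\}$,
$a\wedge a'=\min\{a,a'\}$ and $\osc_I\zeta=\sup_{r,r'\in I}|\zeta_r-\zeta_{r'}|$.

The processes $Z^\e$, $\e\in(0,1]$, and $Z$ are symmetric L\'evy processes with no Gaussian part.
Their L\'evy measures are $\mu^\e$ and $\mu$, their jump measures are $N^\e$ and $N$, and a tilde
denotes compensation. We always assume convergence of finite-dimensional distributions,
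\begin{equation}\label{fdd}
Z^\e\fdd Z,\qquad\e\to0 .
\end{equation}

A solution to \eqref{sys} is a c\`adl\`ag process $V^\e$, adapted to a filtration with respect
to which $Z^\e$ is a L\'evy process, such that $b(V^\e)$ is locally integrable and \eqref{sys}
holds. For $\beta>0$ there is exactly one, see Lemma \ref{l:S}. For $\beta\leq 0$ our statements
apply to \emph{every} solution. In particular, they apply to those considered by
\citet[Section 2.1]{KP19}, who take $Z^\e$ to be compound Poisson when $\beta<0$.

The sum of the responses to the jumps of $Z^\e$ is the limit in probability
\[
L^\e_t=\lim_{\delta\searrow0}\int_0^t\!\int_{|z|>\delta}F(z)\,N^\e(\di z\,\di s)
=\int_0^t\!\int F(z)\,\widetilde N^\e(\di z\,\di s).
\]
The compensator is taken over symmetric sets, where it vanishes. If
$\int_{|z|\leq1}F^2\,\di\mu^\e<\infty$, the limit exists and is a L\'evy process with characteristic
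exponent $\int(1-\cos\lambda F(z))\,\mu^\e(\di z)$. We define $L$ from $N$ in the same way.

Besides the It\^o formula and the maximal inequalities of Doob and L\'evy, we use two general
facts. The first is the criterion for convergence of infinitely divisible laws
\citep[Theorem 8.7]{Sato99}. As $Z$ has no Gaussian part, it shows that \eqref{fdd} implies
\begin{gather}
\int f\,\di\mu^\e\to\int f\,\di\mu\quad\text{for all bounded continuous $f$ vanishing near $0$},
\label{vague}\\
\lim_{\delta\to0}\limsup_{\e\to0}\int_{|z|\leq\delta}z^2\,\mu^\e(\di z)=0.\label{small2}
\end{gather}
In particular, $\limsup_{\e\to0}\mu^\e(|z|>\delta)\leq\mu(|z|\geq\delta)<\infty$ for every $\delta>0$.

The second is the \emph{Poincar\'e inequality}, see \cite{Wu00} or
\citet[Theorem 1.2 with $k=1$]{LP11}. If $\Pi$ is a Poisson random measure with a
$\sigma$-finite intensity $m$, and $f$ is measurable with $\E f(\Pi)^2<\infty$, then
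\begin{equation}\label{poincare}
\Var f(\Pi)\leq\E\int\big(f(\Pi+\delta_x)-f(\Pi)\big)^2\,m(\di x).
\end{equation}

\subsection{The response to a single impulse}

Suppose that a particle with velocity $w$ receives an extra impulse $z$ at time $0$, and that
all other forces stay the same. On the microscopic time scale its new velocity is $w+y$, where
\begin{equation}\label{ode}
y_r=z-\int_0^r\big(b(w_s+y_s)-b(w_s)\big)\,\di s .
\end{equation}
The following deterministic statement bounds the extra displacement for an arbitrary $w$, and
shows that it is close to $F(z)$ if $w$ is small for long enough.

\begin{prop}\label{p:ode}
Let $0<\beta<2$, $R\geq1$ and $|z|\leq R$. Let $w\colon[0,\ell]\to[-R,R]$ be c\`adl\`ag, and let $y$
solve \eqref{ode} on $[0,\ell]$. Then, with $C$ depending only on $\beta$,
\begin{align}
\int_0^\ell|y_r|\,\di r&\leq CR|z|^q,\label{ode1}\\
\Big|\int_0^\ell y_r\,\di r-F(z)\Big|&\leq CR^3\Big(S^{-q}+S^2\sup_{r\leq S}|w_r|^{\beta\wedge1}\Big),
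\qquad 0<S\leq\ell.\label{ode2}
\end{align}
\end{prop}

\subsection{General setup}

About the velocity we only need to know that it is bounded, and small near any fixed time.

\begin{prop}\label{p:V}
Assume \eqref{fdd}.
\begin{itemize}
\item[(i)] For every $T>0$, $\sup_{s\leq T}|V^\e_s|\leq|v_0|+2\sup_{s\leq T}|Z^\e_s|$.
\item[(ii)] For all $s>0$ and $S>0$, $\sup_{0\leq r\leq S}|V^\e_{s+\e r}|\to0$ in probability as
$\e\to0$. If $v_0=0$, this is also true for $s=0$.
\end{itemize}
\end{prop}

We can now state the limit theorem.

\begin{thm}\label{t:main}
Let $\beta<2$ and assume \eqref{fdd}. If $\beta>1$, assume also that
\begin{equation}\label{cond}
\lim_{\delta\to0}\limsup_{\e\to0}\int_{|z|\leq\delta}|z|^{4-2\beta}\,\mu^\e(\di z)=0 .
\end{equation}
Then for every $t>0$
\begin{equation}\label{Pconv}
G^\e_t:=X^\e_t-x_0-F(v_0)-L^\e_t\to0\quad\text{in probability},\qquad\e\to0,
\end{equation}
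and $(X^\e_t)_{t>0}\fdd(X_t)_{t>0}$, where
\[
X_t=x_0+F(v_0)+\int_0^t\!\int F(z)\,\widetilde N(\di z\,\di s).
\]
\end{thm}

Since $X^\e_0=x_0$, the time $t=0$ can be included exactly when $v_0=0$. Recall that the
Blumenthal--Getoor index of the family $\{Z^\e\}$ is
\[
\alpha_\BG=\inf\Big\{\alpha>0\colon\sup_{r,\e\in(0,1]}r^\alpha\mu^\e(|z|>r)<\infty\Big\}.
\]

\begin{cor}[{\citealp[Theorem 2.3]{KP19}}]\label{c:KP}
If \eqref{fdd} holds and $\alpha_\BG+2\beta<4$, then both conclusions of Theorem \ref{t:main} hold.
\end{cor}

\begin{proof}
The assumption forces $\beta<2$. If $\beta>1$, then $2q=4-2\beta$, and for
$\alpha\in(\alpha_\BG,2q)$ and $\delta\leq1$
\[
\int_{|z|\leq\delta}|z|^{2q}\,\mu^\e(\di z)\leq2q\int_0^\delta r^{2q-1}\mu^\e(|z|>r)\,\di r
\leq C\delta^{2q-\alpha}.
\]
This gives \eqref{cond}.
\end{proof}

The original statement has an additional hypothesis on the small jumps when $\alpha_\BG=2$. Here
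its role is played by \eqref{small2}, which holds automatically.

\begin{exam}
Let $Z^\e=Z$ and $1<\beta<2$. Then \eqref{cond} says that $\int_{|z|\leq1}F^2\,\di\mu<\infty$, which
is necessary for the image of $\mu$ under $F$ to be a L\'evy measure. Thus the theorem holds
whenever its limit is defined. For instance, it covers
\[
\mu(\di z)=\frac{\bI(|z|\leq1)\,\di z}{|z|^{1+\alpha}\ln^2(\ex/|z|)},\qquad\alpha=4-2\beta,
\]
for which $\alpha_\BG+2\beta=4$.
\end{exam}

\section{Proofs of preparatory results}\label{s3}

\subsection{Proof of Proposition \ref{p:ode}}

As $b$ is odd, we may assume $z\geq0$. As $b$ is increasing, $y\dot y\leq0$ almost everywhere, so $y$
is non-negative and non-increasing. We have
\begin{equation}\label{mono}
b(u+x)-b(u)\geq\frac{\beta\wedge1}{2R}\,x^{2-q},\qquad|u|\leq R,\quad0\leq x\leq R.
\end{equation}
Indeed, if $\beta\leq1$, then $q=1$ and $b'(v)=\beta|v|^{\beta-1}\geq\beta/(2R)$ for $0<|v|\leq2R$. If
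$\beta>1$, then $2-q=\beta$ and $b'(v)$ increases with $|v|$. The left hand side is then smallest at
$u=-x/2$, where it equals $2^{1-\beta}x^\beta\geq x^\beta/2$.

By \eqref{ode} and \eqref{mono}, $y_r\leq-CR\frac{\di}{\di r}y_r^q$ almost everywhere as long as
$y_r>0$. Hence
\[
\int_S^\ell y_r\,\di r\leq CR\,y_S^q,\qquad0\leq S\leq\ell.
\]
For $S=0$ this is \eqref{ode1}. It follows that $Sy_S\leq\int_0^Sy_r\,\di r\leq CR^2$, and therefore
\begin{equation}\label{tail}
\int_S^\ell y_r\,\di r\leq CR^3S^{-q}.
\end{equation}

Let $\varphi$ solve $\dot\varphi=-b(\varphi)$, $\varphi_0=z$. This is \eqref{ode} with $w\equiv0$, so
$\varphi$ decreases to $0$ and satisfies \eqref{tail} with $\ell=\infty$. Since
$\frac{\di}{\di r}F(\varphi_r)=-\varphi_r$ while $\varphi_r>0$, we have
$\int_0^\infty\varphi_r\,\di r=F(z)$. Next,
\[
\dot y-\dot\varphi=-\big(b(y)-b(\varphi)\big)-\big(b(w+y)-b(y)\big)+b(w).
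\]
The first term on the right cannot increase $|y-\varphi|$. The other two are bounded by
$CR|w|^{\beta\wedge1}$, because $|b(u)-b(u')|\leq CR|u-u'|^{\beta\wedge1}$ on $[-2R,2R]$.
Integrating twice, we get
\[
\int_0^S|y_r-\varphi_r|\,\di r\leq CRS^2\sup_{r\leq S}|w_r|^{\beta\wedge1}.
\]
Adding the bounds \eqref{tail} for $y$ and for $\varphi$ gives \eqref{ode2}.\qed

\subsection{Proof of Proposition \ref{p:V}}

When the drift points to the origin, a path can move away from the origin only as far as the
noise carries it.

\begin{lem}\label{l:path}
Let $u_t=\zeta_t-\int_0^ta_s\,\di s$, where $\zeta$ is c\`adl\`ag, $a$ is locally integrable, and
$a_su_s\geq0$ for all $s$. Then
\[
u_t\leq(u_r)_++\osc_{[r,t]}\zeta,\qquad0\leq r\leq t,
\]
and the same holds for $-u$.
\end{lem}

\begin{proof}
If $u>0$ on $(r,t]$, then $u_t\leq u_r+\zeta_t-\zeta_r$. Otherwise, let $\sigma$ be the supremum of
the set $\{s\in(r,t]\colon u_s\leq0\}$, and take $s_n\to\sigma$ in this set. Since $a\geq0$ on
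$(\sigma,t]$, we have $u_t\leq\int_{s_n}^\sigma|a_s|\,\di s+\zeta_t-\zeta_{s_n}$. Now let $n\to\infty$.
\end{proof}

Statement (i) follows by taking $u=V^\e$, $\zeta=v_0+Z^\e$ and $r=0$.

We turn to (ii). By L\'evy's inequality for symmetric processes and \eqref{fdd},
\begin{equation}\label{levy}
\limsup_{\e\to0}\P\Big(\sup_{r\leq h}|Z^\e_r|>\eta\Big)\leq2\limsup_{\e\to0}\P(|Z^\e_h|>\eta)
\leq2\P(|Z_h|\geq\eta),\qquad h,\eta>0 .
\end{equation}
The right hand side tends to $0$ as $h\to0$. With (i), this settles the case $s=v_0=0$.

Let $s>0$, and fix $h\in(0,s)$ and $\eta>0$. By \eqref{levy}, $K=|v_0|+2\sup_{r\leq s}|Z^\e_r|$ is
bounded in probability as $\e\to0$. If $V^\e>\eta$ on the whole of $[s-h,s]$, then by \eqref{sys} and (i)
\[
\frac h\e\min\{\eta^\beta,K^\beta\}\leq V^\e_{s-h}-V^\e_s+Z^\e_s-Z^\e_{s-h}\leq2K .
\]
The probability of this event therefore tends to $0$. Outside it, Lemma \ref{l:path} gives
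$V^\e\leq\eta+\osc_{[s-h,s+h]}Z^\e$ on $[s,s+h]$. The same argument applies to $-V^\e$, so by \eqref{levy}
\[
\limsup_{\e\to0}\P\Big(\sup_{0\leq r\leq S}|V^\e_{s+\e r}|>3\eta\Big)
\leq\limsup_{\e\to0}\P\big(\osc_{[s-h,s+h]}Z^\e>2\eta\big)\leq2\P(|Z_{2h}|\geq\eta).
\]
Letting $h\to0$ completes the proof.\qed

\subsection{Preliminaries to the proof of Theorem \ref{t:main}}\label{s33}

1. \emph{Convergence of $L^\e$.} By \eqref{small2} for $\beta\leq1$ and by \eqref{cond} for $\beta>1$,
\begin{equation}\label{U}
\lim_{\delta\to0}\limsup_{\e\to0}\int_{|z|\leq\delta}|z|^{2q}\,\mu^\e(\di z)=0 .
\end{equation}
Together with \eqref{vague}, this shows that $\int(|z|^{2q}\wedge1)\,\mu^\e(\di z)$ is bounded for
small $\e$, and that $\int(|z|^{2q}\wedge1)\,\mu(\di z)<\infty$. We consider only such $\e$; then $L^\e$
and $L$ are well defined. The function $1-\cos\lambda F(z)$ is bounded, continuous, and
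$O(|z|^{2q})$ at the origin. By \eqref{vague} and \eqref{U}, the characteristic exponent of $L^\e$
converges to that of $L$, that is, $L^\e\fdd L$. Thus it remains to prove \eqref{Pconv}.
From now on $t>0$ is fixed.

\medskip\noindent
2. \emph{Removal of large jumps.} For $A\geq\max\{1,|v_0|\}$, let $B^\e$ be the event that $Z^\e$ has
no jump of modulus greater than $A$ on $[0,t]$. Then
\[
\liminf_{\e\to0}\P(B^\e)\geq\exp\big(-t\mu(|z|\geq A)\big),
\]
which is positive and tends to $1$ as $A\to\infty$. It is therefore enough to prove \eqref{Pconv}
under $\P(\,\cdot\,|B^\e)$ for each fixed $A$, and the conclusions of Proposition \ref{p:V} remain true
under these measures. Future jumps are independent of the past, and large jumps are independent
of the others. Hence, after conditioning, $N^\e$ is still a Poisson random measure on $[0,t]$ for
the same filtration, with $\mu^\e$ replaced by its restriction to $[-A,A]$. We keep the symbols
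$\P$ and $\mu^\e$ for the conditioned and the restricted measure. Constants may depend on $\beta$,
$t$, $A$ and the family of noises, but not on $\e$.

Now $Z^\e$ is a martingale on $[0,t]$, and
$\E\ex^{\pm Z^\e_t}=\exp\big(t\int(\cosh z-1)\,\mu^\e(\di z)\big)\leq C$. By Doob's inequality,
\begin{equation}\label{R}
R_\e:=A+2\sup_{s\leq t}|Z^\e_s|\qquad\text{satisfies}\qquad\E R_\e^k\leq C_k,\quad k\geq1 .
\end{equation}
By Proposition \ref{p:V}(i), $|V^\e|\leq R_\e$ on $[0,t]$.

\medskip\noindent
3. \emph{Dominated convergence.} Both cases of the proof end with the following lemma.

\begin{lem}\label{l:dom}
Let $g^\e(s,z)$, $0<s<t$, $|z|\leq A$, be measurable random fields, continuous in $z$. Assume that
$|g^\e(s,z)|\leq CR_\e^k|z|^{2q}$ for some $k\geq1$, and that $\sup_z|g^\e(s,z)|\to0$ in probability for
each $s$. Then
\[
\E\int_0^t\!\int|g^\e(s,z)|\,\mu^\e(\di z)\,\di s\to0,\qquad\e\to0.
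\]
\end{lem}

\begin{proof}
For any $\delta>0$, the expectation is at most
\[
C\int_{|z|\leq\delta}|z|^{2q}\,\mu^\e(\di z)+\mu^\e(|z|>\delta)\int_0^t\E\sup_z|g^\e(s,z)|\,\di s .
\]
By \eqref{R}, the suprema are bounded in $L^2$ uniformly in $s$ and $\e$. Their expectations are
therefore bounded and tend to $0$ for each $s$, so the second term vanishes as $\e\to0$. Now let
$\delta\to0$ and use \eqref{U}.
\end{proof}

\section{Proof of Theorem \ref{t:main}: smooth case, $\beta\leq0$}\label{s4}

Here $q=1$, $F'(v)=|v|^{1-\beta}$, and $F'(v)b(v)=v$ for all $v$. Put
\[
\Phi(v,z)=F(v+z)-F(v)-F(z),\qquad\Psi(v,z)=F(v+z)+F(v-z)-2F(v).
\]
The It\^o formula for $F(V^\e)$ and the symmetry of $\mu^\e$ give
\begin{equation}\label{ito}
G^\e_t=-F(V^\e_t)+\int_0^t\!\int\Phi(V^\e_{s-},z)\,\widetilde N^\e(\di z\,\di s)
+\frac12\int_0^t\!\int\Psi(V^\e_s,z)\,\mu^\e(\di z)\,\di s .
\end{equation}
For $\beta<0$ the formula applies because $F\in C^2$. For $\beta=0$, apply it to
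$F_n(v)=\int_0^v(u^2+n^{-2})^{1/2}\,\di u$ and let $n\to\infty$. Since $|F_n'-F'|\leq1/n$, the boundary
and drift terms converge pathwise, and the stochastic integral converges in $L^2$. Since
$|F_n''|\leq1$, the integrand of the last term is dominated by $z^2$, so this term converges too.

For $R\geq1$ and $|v|,|z|\leq R$, the mean value theorem gives
\[
|\Phi(v,z)|\leq CR^{1-\beta}|z|,\qquad|\Psi(v,z)|\leq CR^{1-\beta}z^2 .
\]
Both functions are continuous and vanish at $v=0$, so they tend to $0$ as $v\to0$ uniformly in
$|z|\leq A$. By Proposition \ref{p:V}(ii), $V^\e_s\to0$ in probability for $0<s\leq t$. Thus
$F(V^\e_t)\to0$ in probability, and Lemma \ref{l:dom} applies to $\Phi(V^\e_s,z)^2$ and to
$\Psi(V^\e_s,z)$. Consequently the stochastic integral in \eqref{ito} tends to $0$ in $L^2$, and the
last term tends to $0$ in $L^1$. This proves \eqref{Pconv}.\qed

\section{Proof of Theorem \ref{t:main}: monotone case, $0<\beta<2$}\label{s5}

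\subsection{Outline}

Let $U^\e$ be the velocity in \eqref{sys} with initial value $0$. For $0\leq s<t$ and $|z|\leq A$,
let $U^{\e,s,z}$ be the solution of the same equation with $Z^\e$ replaced by $Z^\e+z\bI_{[s,t]}$. Put
\[
\Gamma^\e=\frac1\e\int_0^tU^\e_r\,\di r-L^\e_t,\qquad
I^\e(s,z)=\frac1\e\int_0^t\big(U^{\e,s,z}_r-U^\e_r\big)\,\di r .
\]
Thus $\Gamma^\e$ is the error for a particle which starts at rest, and $I^\e(s,z)$ is the displacement
caused by an extra jump $z$ at time $s$. The initial velocity acts as an extra jump at time $0$:
we have $V^\e=U^{\e,0,v_0}$, and so
\begin{equation}\label{split}
G^\e_t=\Gamma^\e+\big(I^\e(0,v_0)-F(v_0)\big).
\end{equation}
We first show that $I^\e(s,z)$ is close to $F(z)$. This disposes of the second term directly, and
of the first term through the Poincar\'e inequality.

\subsection{Detailed proof}

By uniqueness, $U^{\e,s,z}=U^\e$ on $[0,s)$. After time $s$ the noise cancels in the difference of
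the two equations. Hence $y_r=U^{\e,s,z}_{s+\e r}-U^\e_{s+\e r}$ solves \eqref{ode} with
$w_r=U^\e_{s+\e r}$ and $\ell=(t-s)/\e$, and $I^\e(s,z)=\int_0^\ell y_r\,\di r$. By Proposition
\ref{p:V}(i) we may apply Proposition \ref{p:ode} with $R=R_\e$. From \eqref{ode1} we get
\begin{equation}\label{I1}
|I^\e(s,z)-F(z)|\leq CR_\e|z|^q .
\end{equation}
From \eqref{ode2} we get, as soon as $\e S\leq t-s$,
\[
\sup_{|z|\leq A}|I^\e(s,z)-F(z)|\leq CR_\e^3\Big(S^{-q}+S^2\sup_{0\leq r\leq S}|U^\e_{s+\e r}|^{\beta\wedge1}\Big).
\]
Let $\e\to0$ and then $S\to\infty$. By \eqref{R} and Proposition \ref{p:V}(ii), applied to $U^\e$,
\begin{equation}\label{I2}
\sup_{|z|\leq A}|I^\e(s,z)-F(z)|\to0\quad\text{in probability},\qquad0\leq s<t .
\end{equation}
In particular, the second term in \eqref{split} tends to $0$.

Now regard $\Gamma^\e=f(N^\e)$ as a function of the jumps; an explicit version of $f$ is given in
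Appendix \ref{app}. It is square integrable, since $|\Gamma^\e|\leq tR_\e/\e+|L^\e_t|$. Because $b$ and
$F$ are odd, reversing the signs of all jumps changes the sign of $\Gamma^\e$. This operation
preserves the law of $N^\e$, so $\E\Gamma^\e=0$. Adding a point $(s,z)$ to $N^\e$ adds $z\bI_{[s,t]}$ to
$Z^\e$ and $F(z)$ to $L^\e_t$, so
\begin{equation}\label{D}
f(N^\e+\delta_{(s,z)})-f(N^\e)=I^\e(s,z)-F(z).
\end{equation}
The Poincar\'e inequality \eqref{poincare} therefore reads
\[
\E(\Gamma^\e)^2\leq\E\int_0^t\!\int\big(I^\e(s,z)-F(z)\big)^2\,\mu^\e(\di z)\,\di s .
\]
By \eqref{I1}, \eqref{I2} and Lemma \ref{l:dom}, the right hand side tends to $0$. In view of
\eqref{split}, this proves \eqref{Pconv} and the theorem.\qed

\appendix

\section{Auxiliaries to the proof of Theorem \ref{t:main}: monotone case}\label{app}

Here $\beta>0$, $\e$ and $t$ are fixed, and $\|\cdot\|$ is the supremum norm on $[0,t]$.

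\begin{lem}\label{l:S}
For every c\`adl\`ag $\zeta$ on $[0,t]$, the equation $u_r=\zeta_r-\e^{-1}\int_0^rb(u_s)\,\di s$ has a
unique c\`adl\`ag solution $u=\mathcal S(\zeta)$. The map $\mathcal S$ is odd, and
$\|\mathcal S(\zeta)-\mathcal S(\zeta')\|\leq3\|\zeta-\zeta'\|$.
\end{lem}

\begin{proof}
Since $b$ is increasing, Lemma \ref{l:path} applies to the difference of two solutions. This gives
the inequality and uniqueness, and hence oddness. For a step function $\zeta$, a solution is obtained
by following the flow of $\dot u=-b(u)/\e$ between the jumps. Every c\`adl\`ag function is a uniform
limit of step functions. The corresponding solutions converge uniformly, and their limit is a
solution because $b$ is continuous.
\end{proof}

We now define the function $f$ of Section \ref{s5}. For a point configuration $n$ on
$(0,t)\times\{0<|z|\leq A\}$ and a sequence $\rho_k\searrow0$, put
\[
\zeta^k_r(n)=\int_{(0,r]}\int_{|z|>\rho_k}z\,n(\di z\,\di s),\qquad
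l^k(n)=\int_0^t\!\int_{|z|>\rho_k}F(z)\,n(\di z\,\di s).
\]
Let $\mathcal C$ be the set of all $n$ for which each of these sums has finitely many terms,
$\zeta^k(n)$ converges uniformly, and $l^k(n)$ converges. This set is measurable, and it is preserved
by reversing the signs of all jumps and by adding a point. By symmetry, the sums for $n=N^\e$ are
already compensated. By Doob's inequality we can thus choose $\rho_k$ so that, almost surely,
$N^\e\in\mathcal C$ and the limits are $Z^\e$ and $L^\e_t$. Set
\[
f(n)=\lim_{k\to\infty}\Big(\frac1\e\int_0^t\mathcal S\big(\zeta^k(n)\big)_r\,\di r-l^k(n)\Big),
\qquad n\in\mathcal C,
\]
and $f=0$ outside $\mathcal C$. The limit exists by Lemma \ref{l:S}. Each term is a measurable
function of finitely many points, so $f$ is measurable. By construction, $f$ is odd under the
reversal of signs, and $f(N^\e)=\Gamma^\e$ and \eqref{D} hold almost surely. In particular
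$I^\e(s,z)$ is jointly measurable. It is continuous in $z$ by Lemma \ref{l:S}.

\end{document}
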